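\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=2.6cm,vmargin=2.6cm]{geometry}
\usepackage[round]{natbib}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pay}{\mathcal{P}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\title{Segmentation and Learning in Selection Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we study a seller who posts a price to a buyer whose value and cost of service have an arbitrary bounded joint distribution. We ask which payoffs can arise as information varies, provided that the price tells the buyer nothing about his value. Known characterizations assume that trade is always efficient, and find a triangle. We remove this assumption for each of three standard regimes: a fully informed buyer, a buyer who is more informed than the seller, and an uninformed seller. In each regime the hypotenuse is replaced by a frontier that is obtained by choosing only who trades. A fully informed buyer does best when the seller is held to her uniform-price profit, and this may require inefficient trade. When the buyer's information can be designed as well, one bit of seller information generates every attainable payoff, and withholding this bit imposes exactly one more inequality. For linear costs we obtain the last two payoff sets in closed form.
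\end{abstract}

\newpage

\section{Introduction}
\label{sec:intro}

\paragraph{Segmentation in selection markets} In a selection market, the cost of a sale depends on who buys. An insurer pays more claims for a riskier customer, and a lender loses more on a weaker borrower. Some customers in such markets cost more to serve than they are willing to pay. Data about customers then has two uses. It lets the seller adapt prices to values, and it lets her avoid customers whom she does not want.

The first use is well understood. With a constant cost, \citet{bbm} show that segmentation can produce every division of surplus in which the buyer gets at least zero, the seller gets at least her uniform-price profit, and the total is at most the efficient surplus. \citet{kz} extend this triangle to costs that depend on the value, as long as the cost never exceeds the value.

Without this condition the triangle fails. Consider a customer with a high value and an even higher cost. Serving him at a low price destroys surplus, but it gives him a rent at the seller's expense. Excluding him requires telling the seller who he is, which raises her profit. Efficiency and a low profit may therefore be incompatible, and the problem is to find the exact tradeoff between them.

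\paragraph{Learning in selection markets} The same problem arises when the buyer is uncertain about his value and his information can be designed too. \citet{rs} solve this problem for a constant cost. For costs that never exceed values, \citet{kz} again obtain a triangle. They also show that giving the seller part of the buyer's information does not enlarge it.

For markets in which trade can destroy surplus, \citet[Section~4.2]{kz} characterize the payoffs that arise when information is unrestricted, so that the buyer may draw inferences from the price. To our knowledge, the payoff sets for their three restricted regimes have remained undetermined in such markets. These are the regimes with a fully informed buyer, a more informed buyer, and an uninformed seller.

\paragraph{Our contribution} We determine all three sets, for every bounded joint distribution of value and cost.

First, for a fully informed buyer, we show that the highest total surplus compatible with a profit $\pi$ equals the highest surplus of a subpopulation whose uniform-price profit is at most $\pi$ (Theorem~\ref{thm:fb}). Duality then gives a formula for the frontier and for the buyer's best payoff (Theorem~\ref{thm:dual} and Corollary~\ref{cor:buyer}). The buyer can always obtain this payoff while the seller gains nothing from her information. We also give an exact test, for generic finite markets, of whether he can obtain it with efficient trade.

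Second, we solve the two regimes in which the buyer learns (Theorem~\ref{thm:learning}). Unlike in markets where trade is always efficient, they have different payoff sets. The difference is accounted for by one bit of seller information, and by one inequality. With an uninformed seller the payoff set need not be convex, and it need not contain the payoffs attainable with a fully informed buyer.

Third, when the cost is linear in the value with slope in $[0,1)$, we show that the two learning regimes coincide and we describe their payoff set by an explicit formula (Proposition~\ref{prop:linear}).

\paragraph{Paper structure} Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:seg} treats a fully informed buyer: Section~\ref{subsec:model} sets up the model, Section~\ref{subsec:fb} states the characterization, Section~\ref{subsec:fbproof} proves it, and Section~\ref{subsec:buyer} studies buyer-optimal information. Section~\ref{sec:learn} treats buyer learning, and ends with linear costs and a numerical example. Section~\ref{sec:discussion} concludes. The lemmas and Proposition~\ref{prop:linear} are proved in the appendix.

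\section{Related Work}
\label{sec:related}

The study of markets with adverse selection begins with \citet{akerlof}. \citet{ef} describe insurance markets through the joint variation of willingness to pay and cost, and explain why some customers may be inefficient to insure. We use this description and let information vary.

The closest work is that of \citet{kz}. We adopt their game and their classes of information structures. When costs never exceed values, our Theorems~\ref{thm:fb} and~\ref{thm:learning} reduce to the triangles in their Theorems~3 and~2, respectively. Our learning results are stated in terms of the seller's lowest profit over buyer signals, which is also the quantity that determines their triangle. They raise the seller's profit from this level by garbling the buyer's signal. We do the same, using a garbling that pools the lowest values. Such pooling is known in persuasion as lower censorship (see \citealp{kmz}), and it works whatever the sign of the gains from trade.

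Our Lemma~\ref{lem:decompose} adapts the extremal markets of \citet{bbm}, which \citet{kz} generalize to isoprofit distributions. In our setting two more kinds of segments appear: segments that break even, and segments that should not be served. Other extensions of the segmentation problem include a seller with a random cost (\citealp{dltz}) and a seller who screens by quality (\citealp{bhw}). The latter paper also computes the maximal consumer surplus under adverse selection, subject to a regularity condition.

Buyer learning against a posted price is studied by \citet{rs}. Their online appendix shows by example that buyer-optimal learning may be inefficient when a constant cost exceeds some values. \citet{libgober} treats a positive constant cost in a model where the parties disagree about what the buyer may learn. As in our construction, the buyers who do not trade receive a single signal. Random prices serve as dual certificates for buyer learning in \citet{du}, and they play this role for segmentation in our Theorem~\ref{thm:dual}.

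\section{Segmentation in Selection Markets}
\label{sec:seg}

\subsection{The Model}
\label{subsec:model}

A buyer's type is a pair $\theta=(v,c)\in K=[0,H]^2$, where $v$ is his value and $c$ is the seller's cost of serving him. The type is drawn from a Borel probability measure $\mu$. We impose no relation between $v$ and $c$.

A \emph{market} is a finite nonnegative Borel measure $x$ on $K$. We write $|x|$ for its mass, and call it a \emph{submarket} if $x\le\mu$. Its total value, cost and surplus are
\[
V(x)=\int v\,dx,\qquad C(x)=\int c\,dx,\qquad W(x)=V(x)-C(x).
\]
The profit from a price $p\in\R$, and the uniform-price profit, are
\[
R_p(x)=\int (p-c)\ind{v\ge p}\,dx,\qquad R(x)=\sup_{p}R_p(x).
\]
A price above $H$ earns zero, so $R\ge0$. The function $R$ is positively homogeneous and subadditive. Since $R_p(x)$ is left-continuous in $p$, the supremum may be taken over any dense set of prices. Let $\mu^+$ be the restriction of $\mu$ to $\{v>c\}$. The efficient surplus is $S^*=W(\mu^+)$, and $R(x)\le S^*$ for every submarket $x$.

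An \emph{information structure} is a joint distribution of the type, a buyer signal $t_b$ and a seller signal $t_s$. Signals take values in Polish spaces. The game proceeds as follows:
\begin{enumerate}
\item The type and the signals are drawn, and each party observes its own signal.
\item The seller posts a price $P$, possibly at random.
\item The buyer accepts ($a=1$) or rejects ($a=0$), possibly at random.
\end{enumerate}
The buyer's payoff is $u=\E[(v-P)a]$, and the seller's is $\pi=\E[(P-c)a]$.

We consider information structures in which the seller has no news for the buyer about his value:
\begin{equation}
\label{eq:nonews}
\E[v\mid t_b,t_s]=\E[v\mid t_b]=:\nu.
\end{equation}
In an \emph{equilibrium}, the buyer accepts every price below $\nu$ and rejects every price above $\nu$, both on and off the path. The seller's strategy maximizes her ex ante profit given the buyer's strategy.

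\begin{definition}
$\Pay^{mb}$ (more informed buyer) is the set of equilibrium payoffs $(u,\pi)$ over all information structures satisfying \eqref{eq:nonews}. Its subset $\Pay^{fb}$ (fully informed buyer) is obtained by requiring $\nu=v$. Its subset $\Pay^{us}$ (uninformed seller) is obtained by requiring $t_s$ to be constant.
\end{definition}

In all of our constructions the buyer can be shown the seller's signal. Hence $\Pay^{mb}$ is unchanged if, as in \citet{kz}, the seller's signal must be a garbling of the buyer's.

\subsection{Payoff Characterization: From Segmentations to Submarkets}
\label{subsec:fb}

Suppose that we could choose who trades, subject only to a cap on the profit that a uniform price would earn from the chosen buyers.

\begin{definition}
For $\pi\ge0$, the segmentation frontier is
\begin{equation}
\label{eq:fb}
\omega^{fb}(\pi)=\max\{W(x): x\le\mu,\ R(x)\le\pi\}.
\end{equation}
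\end{definition}

The maximum exists. Indeed, submarkets correspond to densities with values in $[0,1]$, which form a weak-$*$ compact subset of $L^\infty(\mu)$, and $W$ and each $R_p$ are continuous on this set. The function $\omega^{fb}$ is nondecreasing and concave, and it equals $S^*$ for $\pi\ge R(\mu^+)$.

Problem \eqref{eq:fb} assigns no prices to buyers, and it ignores the seller's incentive to serve the excluded ones. Our first theorem shows that it is nevertheless exact.

\begin{theorem}
\label{thm:fb}
For every prior $\mu$,
\[
\Pay^{fb}=\{(u,\pi): u\ge0,\ \ \pi\ge R(\mu),\ \ u+\pi\le\omega^{fb}(\pi)\}.
\]
\end{theorem}

If $c\le v$ almost surely, then $x=\mu$ solves \eqref{eq:fb} for every $\pi\ge R(\mu)$, and we recover the known triangle. If $\mu$ has $n$ types, then \eqref{eq:fb} is a linear program with $n$ bounded variables and at most $n$ profit constraints.

\subsection{Proof of Theorem~\ref{thm:fb}}
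\label{subsec:fbproof}

We first record the restrictions that equilibrium imposes in all three regimes. They come from two deviations of the seller: posting a fixed price, and putting a floor under her prices.

\begin{lemma}
\label{lem:necessary}
Consider an equilibrium with payoffs $(u,\pi)$. Let $z$ be the distribution of the posterior mean $\E[\theta\mid t_b,t_s]$. Let $x$ and $y$ be the distributions of this posterior mean and of $\theta$, respectively, restricted to the event of trade and not normalized. Then
\[
u\ge0,\qquad u+\pi=W(x)=W(y),\qquad R(z)\le\pi,\qquad R(x)\le\pi.
\]
If the buyer is fully informed, then $R(z)=R(\mu)$ and $R(x)=R(y)$.
\end{lemma}

For the converse we work first with finitely many types. A price $p$ is \emph{optimal} for $x$ if $R_p(x)=R(x)$. The next lemma splits a market without raising the seller's profit.

\begin{lemma}
\label{lem:decompose}
Every finitely supported market $x$ is a finite sum of markets $x_j$ such that $\sum_jR(x_j)=R(x)$ and each $x_j$ has the following properties:
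\begin{enumerate}
\item Some optimal price for $x_j$ is at least the highest value in $x_j$.
\item Either the lowest value in $x_j$ is an optimal price, or $x_j$ consists of a single type with $v<c$.
\end{enumerate}
\end{lemma}

We must also ensure that the seller does not want to serve the buyers left out by a solution of \eqref{eq:fb}. This is where the condition $\pi\ge R(\mu)$ is used.

\begin{lemma}
\label{lem:include}
If $\mu$ is finitely supported and $\pi\ge R(\mu)$, then \eqref{eq:fb} has a solution $x\ge\mu^+$.
\end{lemma}

A \emph{segmentation} writes a prior as a finite sum of markets and assigns an optimal price to each of them. The seller learns the segment, and the buyer accepts whenever $v\ge P$. This is an equilibrium with a fully informed buyer. The last lemma lets us pass to general priors.

\begin{lemma}
\label{lem:limit}
Suppose that finitely supported priors $\mu_k$ converge weakly to $\mu$, and that $\mu_k$ has a segmentation with payoffs $(u_k,\pi_k)\to(u,\pi)$. Then $(u,\pi)\in\Pay^{fb}$ for the prior $\mu$.
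\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:fb}.}]
The three inequalities are necessary by Lemma~\ref{lem:necessary}. Conversely, let $(u,\pi)$ satisfy them. In particular $\pi\le S^*$.

Suppose first that $\mu$ is finitely supported, and take $x$ from Lemma~\ref{lem:include}. We use three segmentations.
\begin{itemize}
\item[(A)] Revealing the type gives payoffs $(0,S^*)$.
\item[(B)] Splitting $\mu$ by Lemma~\ref{lem:decompose}, with the prices of its first property, gives $(0,R(\mu))$.
\item[(C)] Split $x$ by Lemma~\ref{lem:decompose}. Charge the lowest value in each segment where it is optimal, and charge $H+1$ in the others. Add $\mu-x$ as one more segment with price $H+1$. This price is optimal there, because every type in $\mu-x$ has $v\le c$.
\end{itemize}
The profit in (C) is $R(x)\le\pi$. The only types of $x$ that do not trade have $v<c$, so total surplus in (C) is at least $W(x)$.

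Payoffs of segmentations form a convex set, since two segmentations can be scaled and placed side by side. A mixture of (A) and (C) has profit $\pi$ and total surplus at least $W(x)\ge u+\pi$. A mixture of (A) and (B) has payoffs $(0,\pi)$. Mixing these two mixtures gives $(u,\pi)$.

Now let $\mu$ be arbitrary, and let $x$ solve \eqref{eq:fb}. Round values down and costs up to multiples of $H/k$. Let $x_k\le\mu_k$ be the images of $x$ and $\mu$. Rounding does not raise $R$: at a grid price the same buyers purchase at weakly higher costs, and any other price below $H$ can be raised to the grid without losing a buyer. Therefore
\[
R(x_k)\le\pi,\qquad R(\mu_k)\le\pi,\qquad W(x_k)\to W(x),\qquad S_k^*\to S^*,
\]
where $S_k^*$ is the efficient surplus of $\mu_k$.

Let $\omega_k$ be the frontier of $\mu_k$, and set $\pi_k=\min\{\pi,S_k^*\}$. Then $\pi_k\ge R(\mu_k)$ and $\pi_k\to\pi$. We have $\omega_k(\pi_k)\ge W(x_k)$, because either $x_k$ is feasible or $\omega_k(\pi_k)=S_k^*$. We also have $\omega_k(\pi_k)\ge\pi_k$, because a multiple of $\mu_k^+$ with surplus $\pi_k$ is feasible. Hence
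\[
u_k=\min\{u,\ \omega_k(\pi_k)-\pi_k\}
\]
is nonnegative and converges to $u$. By the finite case, $\mu_k$ has a segmentation with payoffs $(u_k,\pi_k)$. Lemma~\ref{lem:limit} completes the proof.
\end{proof}

\subsection{Buyer-Optimal Segmentation}
\label{subsec:buyer}

Allowing the seller a higher profit raises the attainable surplus. We next ask whether the buyer can ever gain from this. For a finitely supported nonnegative measure $\lambda$ on prices, define
\[
\ell_\lambda(v,c)=v-c-\int(p-c)\ind{v\ge p}\,d\lambda(p),
\]
and let $\ell_\lambda^+=\max\{\ell_\lambda,0\}$.

We use the following case of the minimax theorem of \citet{fan}. Let $X$ be a compact convex subset of a Hausdorff topological vector space, and let $Y$ be convex. If $f:X\times Y\to\R$ is affine in each argument and continuous in the first, then $\max_X\inf_Yf=\inf_Y\max_Xf$.

\begin{theorem}
\label{thm:dual}
For every $\pi\ge R(\mu)$,
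\begin{equation}
\label{eq:dual}
\omega^{fb}(\pi)=\inf_{|\lambda|\le1}\Big\{\pi|\lambda|+\int\ell_\lambda^+\,d\mu\Big\}.
\end{equation}
In particular, $\omega^{fb}(\pi)-\pi$ is nonincreasing for $\pi\ge R(\mu)$.
\end{theorem}

\begin{proof}
Consider
\[
f(x,\lambda)=W(x)+\int\big(\pi-R_p(x)\big)\,d\lambda(p)=\pi|\lambda|+\int\ell_\lambda\,dx.
\]
Its infimum over all $\lambda$ is $W(x)$ if $R(x)\le\pi$, and $-\infty$ otherwise. Its maximum over submarkets is the objective in \eqref{eq:dual}. The minimax theorem thus gives \eqref{eq:dual} without the restriction $|\lambda|\le1$.

Suppose that $|\lambda|>1$. Write $\lambda=\lambda_1+\lambda_2$, where $\lambda_1$ is the lowest unit of mass, and let $t$ be the highest price in its support. For $v<t$ we have $\ell_{\lambda_1}=\ell_\lambda$. For $v\ge t$ we have $\ell_{\lambda_1}=\int(v-p)\,d\lambda_1\ge0$. In both cases
\[
\ell_{\lambda_1}^+\le\ell_\lambda^++(\ell_{\lambda_1}-\ell_\lambda).
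\]
The integral of the last term against $\mu$ is $\int R_p(\mu)\,d\lambda_2\le\pi|\lambda_2|$. Replacing $\lambda$ by $\lambda_1$ therefore does not raise the objective, which proves \eqref{eq:dual}. Finally, \eqref{eq:dual} expresses $\omega^{fb}(\pi)-\pi$ as an infimum of nonincreasing functions.
\end{proof}

\begin{corollary}
\label{cor:buyer}
The buyer's highest payoff in $\Pay^{fb}$ is attained with $\pi=R(\mu)$, and equals
\[
u^*=\max_{x\le\mu}\{W(x)-R(x)\}=\inf_{|\lambda|=1}\int\ell_\lambda^+\,d\mu.
\]
\end{corollary}

\begin{proof}
Theorems~\ref{thm:fb} and~\ref{thm:dual} give $u^*=\omega^{fb}(R(\mu))-R(\mu)$. A solution of \eqref{eq:fb} at $\pi=R(\mu)$ thus has $W(x)-R(x)\ge u^*$. We show that no submarket does better. If $R(x)\ge R(\mu)$, then $W(x)-R(x)\le\omega^{fb}(R(x))-R(x)\le u^*$.

Otherwise let $\Delta=R(\mu)-R(x)>0$ and $r=\mu-x$. By subadditivity, $R(r)\ge\Delta$. Choose $q$ with $R_q(r)\ge R(r)-\epsilon$, and let $d$ be the restriction of $r$ to $\{v\ge q\}$. Then $R(d)\le R(r)$ and $W(d)\ge R(r)-\epsilon$. The submarket $x+(\Delta/R(r))d$ has profit at most $R(\mu)$ and surplus at least $W(x)+\Delta-\epsilon$. Letting $\epsilon\to0$ gives $W(x)-R(x)\le u^*$.

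The second equality follows from the minimax theorem, because $W(x)-R(x)=\inf_{|\lambda|=1}\int\ell_\lambda\,dx$.
\end{proof}

When $\lambda$ is a random price, $\ell_\lambda(v,c)=\E_\lambda[(v-p)^+]+\Pr_\lambda(p>v)(v-c)$. This is the type's rent plus the surplus that he leaves unrealized. Only a type with $v<c$ can make it negative, so the positive part in Corollary~\ref{cor:buyer} is the entire correction to the classical formula $W(\mu)-R(\mu)$.

\begin{corollary}
\label{cor:align}
Suppose that $\mu$ is finitely supported, no type has $v=c$, and $\mu^+$ has a unique optimal price $p^+$. Some buyer-optimal segmentation is efficient if and only if no type satisfies $c>v>p^+$.
\end{corollary}

\begin{proof}
In an efficient outcome exactly $\mu^+$ trades. Removing types with $v<c$ weakly raises profit at every price, so $R(\mu^+)\ge R(\mu)$. By Theorem~\ref{thm:fb}, the buyer's best efficient payoff is $W(\mu^+)-R(\mu^+)$. By Corollary~\ref{cor:buyer}, this equals $u^*$ if and only if $\mu^+$ is a local maximum of the concave function $W-R$.

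Near $\mu^+$ this function equals $W-R_{p^+}$. The coefficient of a type is $v-p^+$ if $v\ge p^+$, and $v-c$ otherwise. It is nonnegative for every type in $\mu^+$. For any other type it is positive exactly when $v>p^+$.
\end{proof}

\section{Learning in Selection Markets}
\label{sec:learn}

\subsection{The Model}
\label{subsec:learnmodel}

We now let the buyer's information vary. Payoffs are linear in the type, so a signal matters through the posterior mean of $(v,c)$ that it induces.

\begin{definition}
A market $x$ is a coarsening of a market $y$, written $x\preceq y$, if there is a measure on pairs $(\theta,s)\in K\times K$ with marginals $y$ and $x$ under which the conditional mean of $\theta$ given $s$ is $s$. The seller's guarantee in $y$ is
\[
G(y)=\min\{R(x):x\preceq y\}.
\]
\end{definition}

Coarsening preserves mass, $V$, $C$ and $W$. Coarsenings can be composed and added. Moreover, if $x'\le x\preceq y$, then $x'\preceq y'$ for some $y'\le y$. To see this, weight the joint measure by the density $dx'/dx$, evaluated at $s$.

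For $0\le m\le|x|$, let $x^m$ be the part of $x$ of mass $m$ with the highest values. Types at the marginal value $t$ are included in equal proportions. Then $x^m$ is continuous in $m$ in total variation, and
\begin{equation}
\label{eq:top}
R(x^m)\le R(x).
\end{equation}
Indeed, prices above $t$ earn the same in both markets. Prices at most $t$ earn at most $R_t(x^m)$, which is a convex combination of $R_t(x)$ and $\lim_{p\downarrow t}R_p(x)$.

\subsection{Payoff Characterization}
\label{subsec:learnchar}

Again we choose the submarket $y$ that trades, but the cap now applies to its guarantee. With an uninformed seller there is one more restriction. If she serves $y$ at a single price and earns $\pi$, this price is $(\pi+C(y))/|y|$. The average value of the remaining buyers cannot exceed it:
\begin{equation}
\label{eq:obey}
|y|\,V(\mu-y)\le|\mu-y|\,\big(\pi+C(y)\big).
\end{equation}
For $\pi\ge0$, define
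\begin{align*}
\omega^{mb}(\pi)&=\max\{W(y):y\le\mu,\ G(y)\le\pi\},\\
\omega^{us}(\pi)&=\max\{W(y):y\le\mu,\ G(y)\le\pi,\ \text{and \eqref{eq:obey} holds}\}.
\end{align*}

\begin{theorem}
\label{thm:learning}
For every prior $\mu$,
\begin{align*}
\Pay^{mb}&=\{(u,\pi):u\ge0,\ \ \pi\ge G(\mu),\ \ u+\pi\le\omega^{mb}(\pi)\},\\
\Pay^{us}&=\{(u,\pi):u\ge0,\ \ \pi\ge G(\mu),\ \ u+\pi\le\omega^{us}(\pi)\}.
\end{align*}
Every point of $\Pay^{mb}$ is attained with a seller signal that is public and takes at most two values.
\end{theorem}

If $c\le v$ almost surely and $\pi\ge G(\mu)$, then $y=\mu$ solves both problems. This explains why the two regimes coincide in \citet{kz}. In general, seller information is useful only for excluding buyers who would not stay out voluntarily.

\subsection{Proof of Theorem~\ref{thm:learning}}
\label{subsec:learnproof}

We need three lemmas. The first justifies the definitions above.

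\begin{lemma}
\label{lem:exist}
The minimum defining $G$ and the maxima defining $\omega^{mb}$ and $\omega^{us}$ are attained.
\end{lemma}

The second shows that pooling the lowest values can make it optimal to serve a whole market, even if some of its types have $v<c$.

\begin{lemma}
\label{lem:pool}
Let $x\ne0$ and $R(x)\le\pi\le W(x)$, and set $P=(\pi+C(x))/|x|$. There is a coarsening $\hat x\preceq x$ whose values are all at least $P$ and for which $R(\hat x)=R_P(\hat x)=\pi$.
\end{lemma}

The third turns a suitable distribution of posterior means into an equilibrium. We allow populations of arbitrary mass, and measure payoffs as totals over the population.

\begin{lemma}
\label{lem:uniform}
Let $x+r\preceq y$, where every value in the market $x$ is at least every value in the market $r$. Suppose that $R(x)\le\pi$, $R(x+r)\le\pi$ and $0\le u\le W(x)-\pi$. Then the population $y$ has an information structure with an uninformed seller and an equilibrium with payoffs $(u,\pi)$.
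\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:learning}.}]
\emph{Necessity.} In Lemma~\ref{lem:necessary} we have $z\preceq\mu$. We also have $x\preceq y$, since trade is independent of the type conditional on the signals. Hence $G(\mu)\le\pi$ and $G(y)\le\pi$, which proves necessity for $\Pay^{mb}$.

If the seller is uninformed, almost every price that she posts earns $\pi$. One such price $P$ gives the buyer at least $u$, and posting it with certainty is again an equilibrium. Its trading submarket $y$ satisfies $G(y)\le\pi$, $W(y)\ge u+\pi$ and $P|y|=\pi+C(y)$. A buyer who rejects has $\nu\le P$, so $V(\mu-y)\le P|\mu-y|$. Multiplying by $|y|$ gives \eqref{eq:obey}.

\emph{Sufficiency for a more informed buyer.} Let $(u,\pi)$ satisfy the three inequalities, and let $y$ attain $\omega^{mb}(\pi)$. Since $G(\mu)\le\pi$, the submarket $\mu$ is feasible. Thus $W(\mu-y)\le0$.

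Announce publicly whether the buyer belongs to $y$ or to $\mu-y$. In the second case, reveal nothing more. The expected value is then at most the expected cost, so a price above $H$ is optimal. In the first case, choose $x\preceq y$ with $R(x)\le\pi$, and apply Lemma~\ref{lem:uniform} with $r=0$. The total payoffs are $(u,\pi)$.

\emph{Sufficiency for an uninformed seller.} Let $(u,\pi)$ satisfy the three inequalities. Since $G(\mu)\le\pi$, there is $z\preceq\mu$ with $R(z)\le\pi$. If $u=\pi=0$, this coarsening and a price above $H$ give the desired payoffs. If $W(\mu)\ge u+\pi$, Lemma~\ref{lem:uniform} applies with $x=z$ and $r=0$. We may therefore assume that $u+\pi>\max\{0,W(\mu)\}$.

Let $y$ attain $\omega^{us}(\pi)$. Then $y\ne0$ and $W(\mu-y)<0$. Choose a coarsening of $y$ with profit at most $\pi$, and apply Lemma~\ref{lem:pool} to it. This gives $\hat x\preceq y$ with $R(\hat x)=\pi$ and with all values at least $P=(\pi+C(y))/|y|$.

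Pool $\mu-y$ into a single posterior mean, and call the resulting market $r$. Its value is at most $P$ by \eqref{eq:obey}. Its surplus is negative, so $R(r)=0$, and subadditivity gives $R(\hat x+r)\le\pi$. Lemma~\ref{lem:uniform}, applied to $\hat x+r\preceq\mu$, yields $(u,\pi)$.
\end{proof}

\subsection{Linear Costs}
\label{subsec:linear}

Suppose that $c=\alpha v+\beta$ with $0\le\alpha<1$. This includes a constant cost inside the range of values, and linear adverse selection with a fixed expense per customer. Here the guarantee can be eliminated from the characterization. Let $L(m)=W(\mu^m)$ be the surplus of the top $m$ quantiles. For $\pi\ge0$, define
\[
\Phi(\pi)=\sup_{0<m\le1}\ \inf_{0<s\le m}\left\{\Big(\frac ms\Big)^{\alpha}L(s)+(1-\alpha)\pi\int_1^{m/s}t^{\alpha-1}\,dt\right\}.
\]

\begin{proposition}
\label{prop:linear}
If $c=\alpha v+\beta$ almost surely and $0\le\alpha<1$, then
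\[
\Pay^{us}=\Pay^{mb}=\big\{(u,\pi):u\ge0,\ \ \pi\ge0,\ \ \max\{u+\pi,\,W(\mu)\}\le\Phi(\pi)\big\}.
\]
\end{proposition}

For a constant cost, the expression inside the definition of $\Phi$ is $L(s)+\pi\ln(m/s)$. The top $s$ buyers generate at most $L(s)$, and the profit cap limits the surplus of the remaining $m-s$ buyers to $\pi\ln(m/s)$. The proposition shows that these are the only limits on total surplus.

\subsection{A Numerical Example: Three Types}
\label{subsec:example}

Consider the types $\theta_1=(1,0)$, $\theta_2=(1,2)$ and $\theta_3=(2,3)$, with probabilities $\frac12$, $\frac14$ and $\frac14$. Only the first type should trade, so $S^*=\frac12$. Write a submarket as $y=(y_1,y_2,y_3)$.

\paragraph{A fully informed or more informed buyer} Every posterior value is at least $1$, and the price $2$ is unprofitable against an informed buyer. Hence
\[
G(y)=R(y)=\max\{0,\ y_1-y_2-2y_3\},
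\]
and $G(\mu)=R(\mu)=0$. If $G(y)\le\pi\le\frac12$, then
\[
W(y)=\tfrac12(y_1-y_2)+\tfrac12(y_1-y_2-2y_3)\le\tfrac14+\tfrac\pi2,
\]
with equality at $y=(\frac12,0,\frac14-\frac\pi2)$. Theorems~\ref{thm:fb} and~\ref{thm:learning} give
\[
\Pay^{fb}=\Pay^{mb}=\{(u,\pi)\in\R^2_+:4u+2\pi\le1\}.
\]
The buyer's best payoff is $\frac14$, and attaining it wastes half of the efficient surplus. Under efficient trade he receives nothing.

\paragraph{An uninformed seller} We claim that
\[
\Pay^{us}=\Big\{(u,\pi)\in\R^2_+:u+\pi\le\frac1{3+4u}\Big\}.
\]
Let $(u,\pi)\in\Pay^{us}$, let $y$ attain $\omega^{us}(\pi)$, and set $b=W(y)-\pi$. The bound above gives $u\le b\le\frac14$. Condition \eqref{eq:obey} reads $y_3\ge b+(\frac14-b)|y|$. Using $|y|\ge y_1+y_3$ and $y_1\le\frac12$, we obtain
\[
u+\pi\le W(y)\le y_1-y_3\le\frac{(2+8b)y_1-4b}{3+4b}\le\frac1{3+4b}\le\frac1{3+4u}.
\]

Conversely, for $b\in[0,\frac14]$ take $y=(\frac12,0,\frac{1+4b}{6+8b})$ and $\pi=\frac1{3+4b}-b$. Then $W(y)=b+\pi$, and \eqref{eq:obey} holds with equality. Since $b\le y_3\le\frac14$, this is a submarket with $G(y)\le\pi$. As $b$ varies, $\pi$ covers $[0,\frac13]$, and Theorem~\ref{thm:learning} proves the claim.

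The boundary $\pi=\frac1{3+4u}-u$ is strictly convex. Thus $\Pay^{us}$ is not convex, and it is a strict subset of $\Pay^{fb}$. When costs never exceed values, $\Pay^{us}$ is instead a triangle that contains $\Pay^{fb}$.

\section{Discussion}
\label{sec:discussion}

We characterized the payoffs of posted-price trade in selection markets without assuming gains from trade. In each of three informational regimes, the design problem reduces to choosing a submarket subject to a profit cap. With a fully informed buyer the cap applies to the uniform-price profit. With a learning buyer it applies to the seller's guarantee. If the seller is uninformed, the excluded buyers must in addition have an average value no higher than the price.

These results separate two properties that coincide in the classical triangle. A buyer-optimal segmentation can still leave the seller with no gain from her data. It need not be efficient, because buyers benefit when expensive high-value customers remain pooled with cheap ones.

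For nonlinear costs, Theorem~\ref{thm:learning} is expressed through the guarantee $G$, for which we give no closed form. We have also restricted attention to one seller and one product. Insurers usually compete and offer menus of coverage, and it would be useful to know whether a reduction to the choice of who trades survives in those settings.

\newpage
\appendix
\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:necessary}}

\begin{proof}
Write $(\nu,\kappa)=\E[\theta\mid t_b,t_s]$. Prices and decisions depend only on the signals and on independent randomization. We may therefore replace $(v,c)$ by $(\nu,\kappa)$ in every payoff. This gives $u=\E[(\nu-P)a]\ge0$ and $u+\pi=W(x)=W(y)$.

Let $q$ be a price that is not an atom of $\nu$. Always posting $q$ earns $R_q(z)$, so $R_q(z)\le\pi$.

Next consider posting $\max\{P,q\}$. On the event $P\ge q$, this earns $(P-\kappa)a$. This is at least $(q-\kappa)a\ind{\nu\ge q}$, because $a=1$ implies $\nu\ge P\ge q$. On the event $P<q$, the deviation earns $(q-\kappa)\ind{\nu\ge q}$ almost surely. This equals $(q-\kappa)a\ind{\nu\ge q}$, because $\nu\ge q>P$ implies $a=1$. Taking expectations gives $R_q(x)\le\pi$. The prices $q$ that we considered are dense, so $R(z)\le\pi$ and $R(x)\le\pi$.

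If $\nu=v$, conditioning on the signals gives $R_q(\mu)=R_q(z)$ and $R_q(y)=R_q(x)$ for every $q$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decompose}}

\begin{proof}
Let $Q$ consist of the values in $\supp x$ and the price $H+1$. For any market supported in $\supp x$, some optimal price belongs to $Q$. Fix $p^*\in Q$ that is optimal for $x$, and consider the pointed polyhedral cone
\[
\mathcal{C}=\{z\ge0:\ \supp z\subseteq\supp x,\ \ R_{p^*}(z)\ge R_p(z)\text{ for all }p\in Q\}.
\]
Write $x$ as a finite sum of nonzero points on extreme rays of $\mathcal{C}$. Their profits sum to $R(x)$, since $R=R_{p^*}$ is linear on $\mathcal{C}$. Let $z$ be one of these points.

If $R(z)=0$, the price $H+1$ gives the first property. Suppose that $R(z)>0$. Every optimal price is then a value in $\supp z$, since any other price with positive demand can be raised without losing a buyer. Let $k$ be the number of optimal prices. Consider the signed measures $d$ on $\supp z$ for which $R_p(d)$ is the same at these $k$ prices. They form a linear space of dimension at least $|\supp z|-k+1$. For each of them, $z\pm\epsilon d\in\mathcal{C}$ when $\epsilon$ is small. Extremality forces the dimension to be one, so $k\ge|\supp z|$. Every value in $z$ is therefore optimal, including the highest.

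For the second property, suppose that the lowest value $t$ in $z$ is not optimal. Then no price at most $t$ is optimal, and $p^*>t$. Let $\theta$ be a type in $\supp z$ with value $t$. Changing its mass affects profit only at prices at most $t$. Hence $z\pm\epsilon\delta_\theta\in\mathcal{C}$ for small $\epsilon$, and extremality implies that $z$ is a multiple of $\delta_\theta$. Since selling to this type at its value is not optimal, it has $v<c$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:include}}

\begin{proof}
Among the solutions of \eqref{eq:fb}, choose $x$ of largest mass, and let $r=\mu-x$. Let $B$ be the set of values $p$ in $\supp\mu$ at which $R_p(x)=\pi$. Since $R(\mu)\le\pi$, we have $R_p(r)\le0$ for all $p\in B$.

Suppose that $\supp r$ contains a type $\theta=(v,c)$ with $v>c$. We construct a nonzero market $d$, supported in $\supp r$, such that
\[
W(d)\ge0\qquad\text{and}\qquad R_p(d)\le0\ \text{ for all }p\in B.
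\]
If $R_p(\delta_\theta)\le0$ for all $p\in B$, take $d=\delta_\theta$. Otherwise let $s\ge0$ be the largest number for which $R_p(r+s\delta_\theta)\le0$ for all $p\in B$. There is then $q\in B$ with $R_q(\delta_\theta)>0$ and $R_q(r+s\delta_\theta)=0$. Let $d$ be the restriction of $r+s\delta_\theta$ to values at least $q$. It is nonzero because it contains $\theta$, and $W(d)\ge R_q(d)=0$. For $p\in B$ with $p\ge q$, we have $R_p(d)=R_p(r+s\delta_\theta)\le0$. For $p<q$, we have $R_p(d)\le R_q(d)=0$.

For small $\epsilon>0$, the market $x+\epsilon d$ is feasible in \eqref{eq:fb}. It has weakly higher surplus and strictly higher mass than $x$, a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:limit}}

\begin{proof}
We may assume that all prices lie in $[0,H+1]$. Let $\rho_k$ be the distribution of $(\theta,P,a)$ in the $k$th segmentation. Along a subsequence, $\rho_k$ converges weakly to a distribution $\rho$ on the compact space $K\times[0,H+1]\times\{0,1\}$. Its type marginal is $\mu$. Its payoffs are $(u,\pi)$, because payoffs are continuous in $(\theta,P,a)$. It is concentrated on the closed set
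\[
\{a=1,\ v\ge P\}\cup\{a=0,\ v\le P\}.
\]

For every price $q$ and every continuous $\varphi\ge0$, optimality of the segment prices gives
\[
\int\varphi(P)\big[(P-c)a-(q-c)\ind{v\ge q}\big]\,d\rho_k\ge0.
\]
If $q$ is not an atom of the value under $\mu$, the integrand is bounded and $\rho$-almost everywhere continuous. The inequality then passes to $\rho$. Apply this to a countable dense set of such $q$, condition on $P$, and use left-continuity in $q$. For almost every $P$ we obtain
\begin{equation}
\label{eq:conditional}
\E_\rho[(P-c)a\mid P]\ge\E_\rho[(q-c)\ind{v\ge q}\mid P]\qquad\text{for all }q\in\R.
\end{equation}

Now draw $(\theta,P,a)$ from $\rho$. The seller observes $P$, and the buyer observes all three coordinates. If the seller posts $P$, the buyer plays $a$. If she posts $q\ne P$, he accepts exactly when $v\ge q$. This strategy is optimal for the buyer. By \eqref{eq:conditional}, posting $P$ is optimal for the seller.\footnote{If the cost is a function of the value, as in \citet{kz}, it suffices that the buyer observes $v$. At a tie with a price $p$, let him accept with probability $\E_\rho[a\mid v=P=p]$. Payoffs are unchanged. A deviation to $q$ earns a convex combination of the right-hand side of \eqref{eq:conditional} at $q$ and its right limit, so it is still unprofitable.}
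\end{proof}

\subsection{Proof of Lemma~\ref{lem:exist}}

\begin{proof}
The function $R$ is lower semicontinuous under weak convergence. Indeed, if $x_k\to x$, then $R_p(x_k)\to R_p(x)$ for every $p$ that is not an atom of the value under $x$, and these prices are dense.

Consider the measures $\gamma$ on $K\times K$ whose first marginal $y$ is at most $\mu$ and which satisfy $\int(\theta-s)\varphi(s)\,d\gamma=0$ for every continuous $\varphi$. They form a weakly compact set. Their pairs of marginals are exactly the pairs $(y,x)$ with $x\preceq y\le\mu$. Fixing $y$ gives a nonempty compact subset, on which $R(x)$ attains its minimum. The conditions $R(x)\le\pi$ and \eqref{eq:obey} are closed, and $\gamma=0$ satisfies both. Since $W(y)$ is continuous, the two maxima are attained.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:pool}}

\begin{proof}
Let $t$ be the lowest value in $\supp x$. Since $R_t(x)=t|x|-C(x)\le\pi$, we have $t\le P$. If $t=P$, take $\hat x=x$.

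Otherwise consider the average value of $x-x^m$ for $0\le m<|x|$. It is continuous in $m$. At $m=0$ it is at least $P$, because $W(x)\ge\pi$, and it tends to $t<P$ as $m\to|x|$. Choose $m$ at which it equals $P$. Obtain $\hat x$ by keeping $x^m$ and pooling $x-x^m$ into one posterior mean. Every value in $x^m$ is at least every value in $x-x^m$, so all values in $\hat x$ are at least $P$.

For $p>P$, we have $R_p(\hat x)=R_p(x^m)\le\pi$ by \eqref{eq:top}. For $p\le P$, we have $R_p(\hat x)=p|x|-C(x)\le\pi$, with equality at $P$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:uniform}}

\begin{proof}
If $u=\pi=0$, give the buyer a signal that induces $x+r$, and let the seller post a price above $H$. Otherwise, by continuity, there is $m>0$ with $W(x^m)=u+\pi$. By \eqref{eq:top}, Lemma~\ref{lem:pool} applies to $x^m$. Let $\hat x$ and $P$ be the resulting coarsening and price.

Let $t$ be the lowest value in $\supp x^m$, and let $r'=x+r-x^m$. All values in $r'$ are at most $t$. Also $t\le P$, because $R_t(x^m)\le\pi$.

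First generate a posterior mean with distribution $x+r$. Using only this posterior mean and independent randomization, assign the buyer to $x^m$ or to $r'$, and coarsen $x^m$ to $\hat x$. Tell the buyer his group and his final posterior mean. At the price $P$, he accepts exactly when he belongs to $\hat x$. At any other price, he accepts exactly when his expected value is at least the price. This strategy is optimal for him.

The price $P$ earns $\pi$. Any other price $p>t$ earns $R_p(\hat x)\le\pi$. At any other price $p\le t$, all of $\hat x$ buys, and the profit is $R_p(x^m)+R_p(r')=R_p(x+r)\le\pi$. Thus $P$ is optimal, and the buyer receives $W(x^m)-\pi=u$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:linear}}

\begin{proof}
All posterior means lie on the line $c=\alpha v+\beta$, along which the surplus $(1-\alpha)v-\beta$ is strictly increasing in $v$. For a market $x$ on this line, the function $w(m)=W(x^m)$ is therefore concave and Lipschitz. If $t$ is the lowest value in $\supp x^m$, its left derivative is $w'(m)=(1-\alpha)t-\beta$. Hence
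\[
R_t(x^m)=tm-C(x^m)=\frac{m\,w'(m)-\alpha w(m)}{1-\alpha}.
\]
This quantity is at most $R(x)$ by \eqref{eq:top}, and it bounds the profit from any price whose demand is $m$. Consequently, for $\pi\ge0$, we have $R(x)\le\pi$ if and only if
\begin{equation}
\label{eq:ode}
m\,w'(m)-\alpha w(m)\le(1-\alpha)\pi\qquad\text{for almost every }m\in(0,|x|].
\end{equation}
Almost every $m$ suffices because the left derivative is left-continuous.

Note also that $|L(s)|\le Hs$. The infimum in the definition of $\Phi$ is thus at least $-Hm$, so $\Phi\ge0$. Letting $s\to0$ shows that $\Phi(0)=0$.

\emph{Upper bound.} Let $x\preceq y\le\mu$ have mass $m>0$, with $R(x)\le\pi$. Each $x^s$ is a coarsening of a submarket of mass $s$, so $w(s)\le L(s)$. By \eqref{eq:ode}, the derivative of $\tau^{-\alpha}w(\tau)$ is at most $(1-\alpha)\pi\tau^{-\alpha-1}$. Integrating from $s$ to $m$ gives
\[
W(y)=w(m)\le\Big(\frac ms\Big)^\alpha L(s)+(1-\alpha)\pi\int_1^{m/s}t^{\alpha-1}\,dt\qquad\text{for all }0<s\le m.
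\]
Thus $\omega^{mb}\le\Phi$. If $(u,\pi)\in\Pay^{mb}$, Theorem~\ref{thm:learning} gives $u+\pi\le\omega^{mb}(\pi)$ and $G(\mu)\le\pi$. The latter implies $W(\mu)\le\omega^{mb}(\pi)$. Hence $\Pay^{mb}$ is contained in the stated set.

\emph{Construction.} Since $\Pay^{us}\subseteq\Pay^{mb}$, it remains to show that every $(u,\pi)$ in the stated set belongs to $\Pay^{us}$. If $\pi=0$, then $u=0$ and $W(\mu)\le0$, so no information and no trade is an equilibrium. Assume that $\pi>0$, and define
\[
\psi(s)=(1-\alpha)\pi\int_s^1\tau^{-\alpha-1}\,d\tau,\qquad f(s)=s^{-\alpha}L(s)+\psi(s).
\]
The infimum in the definition of $\Phi$ equals
\[
w(m)=m^\alpha\Big(\inf_{0<s\le m}f(s)-\psi(m)\Big).
\]
The function $f$ is locally Lipschitz on $(0,1]$. It is decreasing near zero, because $sL'(s)-\alpha L(s)\to0$. Hence $w=L$ near zero, and $w$ extends to a Lipschitz function on $[0,1]$ with $w(0)=0$. Taking $s=m$ gives $w\le L$. Since the running infimum is nonincreasing, $w$ satisfies the inequality in \eqref{eq:ode} almost everywhere. Choose $M$ maximizing $w$. Then $w(M)=\Phi(\pi)\ge\pi$, so $M>0$.

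Let $\hat w$ be the least concave majorant of $w$ on $[0,M]$. It is nondecreasing, it agrees with $w$ at the endpoints, and it lies below the concave function $L$. We check that it also satisfies the inequality in \eqref{eq:ode}. On the set where $\hat w=w$, the derivatives agree almost everywhere. On a maximal interval $(m_1,m_2)$ where $\hat w>w$, the function $\hat w$ is affine with some slope $k\ge0$. There $w(m_2)-w(m)>k(m_2-m)$, so $w'>k$ on a set of positive measure in every left neighborhood of $m_2$. It follows that $m_2k-\alpha\hat w(m_2)\le(1-\alpha)\pi$. The function $mk-\alpha\hat w(m)$ has slope $(1-\alpha)k\ge0$, so this bound holds throughout the interval.

We have $\hat w(M)=\Phi(\pi)\ge W(\mu)=L(1)$. If $M=1$, this forces $\hat w(1)=L(1)$. If $M<1$, extend $\hat w$ by the line segment ending at $(1,L(1))$, whose slope is nonpositive. In both cases $\hat w$ is concave on $[0,1]$, lies below $L$, and has the same endpoint values as $L$.

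We now use the standard characterization of the convex order \citep[Section~3.A]{ss}. Suppose that two bounded real random variables have equal means, and that for every $m$ the integral of the top $m$ quantiles of the first is at most that of the second. Then the first is distributed as a conditional expectation of the second. Apply this to $\hat w'(U)$, where $U$ is uniform on $[0,1]$, and to $v-c$. Since the type is an affine function of $v-c$, we obtain a coarsening $z\preceq\mu$ with $W(z^m)=\hat w(m)$ for all $m$.

Let $x=z^M$ and $r=z-x$. By \eqref{eq:ode}, $R(x)\le\pi$. Every type in $r$ has nonpositive surplus, so $R(r)=0$ and $R(x+r)\le\pi$. Finally, $W(x)=\Phi(\pi)\ge u+\pi$. Lemma~\ref{lem:uniform} gives $(u,\pi)\in\Pay^{us}$.
\end{proof}

\end{document}
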